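# Sharp persistence asymptotics for autoregressive processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dembo, Ding and Yan divided the persistence probabilities of Gaussian autoregressive processes into five regimes and left open the existence of exponents in two of them. We prove that both exponents exist. We also find the constant in the stretched exponential regime and remove the $N^{o(1)}$ factor in the explosive polynomial regime. In the unit-root polynomial regime, the exponent is universal in the law of the innovations. There a pure power law holds under a Diophantine condition on the roots, and can fail without it.

## 1. Introduction

Let $\xi_1,\xi_2,\dots$ be i.i.d., let $X_n=0$ for $n\le0$, and put
$$X_n=\sum_{j=1}^La_jX_{n-j}+\xi_n\quad(n\ge1),\qquad p_N=\mathbb P(X_1\ge0,\dots,X_N\ge0),$$
where $a_L\ne0$. Write $Q(z)=z^L-\sum_j a_jz^{L-j}=\prod_\lambda(z-\lambda)^{m(\lambda)}$. Let $r$ be the largest modulus of a root and $M$ the largest multiplicity on $|\lambda|=r$. Let $m=m(r)$, which is $0$ if $r$ is not a root. Set
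$$\alpha=1-\frac mM,\qquad \beta=\frac12\sum_{|\lambda|=r}(m(\lambda)-m)_+(m(\lambda)-m+1)_+ .$$

### Previous results

For $\xi_n\sim N(0,1)$, the main theorem of Dembo, Ding and Yan [DDY] is the following.

| Regime | Roots | Result of [DDY] |
|---|---|---|
| (a) | $r>1,\ m=M$ | $\inf p_N>0$ |
| (b) | $r<1$ or $m=0$ | $-\log p_N\asymp N$ |
| (c) | $r=1,\ 1\le m<M$ | $-\log p_N=N^{\alpha+o(1)}$ |
| (d) | $r>1,\ 1\le m<M$ | $p_N=N^{-\beta+o(1)}$ |
| (e) | $r=1,\ m=M$ | $-\log p_N\asymp\log N$ |

They obtain an exponent in (e) when the roots are $1,e^{\pm i\omega}$, and state its existence in general as an open problem. The best further results I know concern special families.

* In (b), the exponential rate exists if all $a_j\le0$ or if $\sum|a_j|<1$, for general innovations and suitable initial laws [AMZ]. It also exists for the stationary Gaussian version when $r<1$ [FFM].
* For $Q=(z-1)^2$, one has $p_N\asymp N^{-1/4}$ under finite variance [DDG], and $p_N\sim CN^{-1/4}$ under $2+\delta$ moments [DW1].
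* For integrated walks of higher order with exponential moments, [AD] proves that the exponent exists and that persistence probabilities are universal up to powers of $\log N$.

### New results

For a finite, conjugation-invariant subset $S$ of the unit circle, let $E_S=\{y\in\mathbb C^S:y_{\bar\lambda}=\overline{y_\lambda}\}$. This is a real Euclidean space. Define
$$\chi_n(y)=\sum_{\lambda\in S}\lambda^ny_\lambda,\qquad \psi(y)=\sup_{n\in\mathbb Z}\,(-\chi_n(y)).$$

When $r=1$, let $\Gamma$ be the set of roots of modulus $1$ and multiplicity $M$. Put $H=M-\frac12$ and $c_\lambda=\prod_{\nu\ne\lambda}(1-\nu/\lambda)^{-m(\nu)}$. If $1$ is a root, then $c_1>0$. With $W$ a standard Brownian motion in $E_\Gamma$, define the $H$-self-similar process
$$Y_\lambda(t)=c_\lambda\int_0^t\frac{(t-v)^{M-1}}{(M-1)!}\,dW_\lambda(v),\qquad\lambda\in\Gamma .$$
We will show that the following limits exist in $(0,\infty)$:
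$$\theta=-\lim_{T\to\infty}\frac{\log\mathbb P(\psi(Y)\le0\text{ on }[1,T])}{\log T}\qquad\text{if }1\in\Gamma,\tag{1}$$
$$\mu=-\lim_{T\to\infty}\frac{\log\mathbb P(\psi(Y)\le1\text{ on }[0,T])}{T}\qquad\text{if }1\notin\Gamma.\tag{2}$$

For $k\in\mathbb Z^\Gamma$ write $\lambda^k=\prod_{\lambda\in\Gamma}\lambda^{k_\lambda}$, and consider the condition

**(D)** There are $c,A>0$ such that $|\lambda^k-1|\ge c|k|^{-A}$ whenever $\lambda^k\neq1$.

It holds if $\Gamma$ consists of roots of unity, and for Lebesgue-almost every choice of angles. By Baker's theorem [B, Thm 3.1], it also holds whenever the $a_j$ are algebraic.

**Theorem 1.** *Let $\xi_n\sim N(0,1)$.*

1. *In regimes (a) and (d), $p_N\sim CN^{-\beta}$ with $C\in(0,\infty)$.*
2. *In regime (b), $\tau=\lim -N^{-1}\log p_N$ exists in $(0,\infty)$. If the largest positive root $s$ of $Q$ satisfies $s\ge1$, then $\tau=\sum_{|\lambda|>s}m(\lambda)\log(|\lambda|/s)$.*
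3. *In regime (c), $-\log p_N\sim\kappa N^\alpha$, where*
$$\kappa=\inf_g\Big\{\frac1{2c_1^2}\int_0^1g^{(m)}(t)^2\,dt+\mu\int_0^1g_+(t)^{-1/H}\,dt\Big\}\in(0,\infty).$$
*The infimum is over $g$ with $g^{(m)}\in L^2$ and $g(0)=\dots=g^{(m-1)}(0)=0$.*
4. *In regime (e), $cN^{-\theta}\le p_N\le N^{-\theta+o(1)}$ for some $c>0$. Under (D), $p_N\sim CN^{-\theta}$ with $C\in(0,\infty)$.*

Part 4 solves the open problem of [DDY], and it does not require Gaussian innovations. Since $p_N$ can vanish for general laws, we need an accessibility assumption.

**(A)** Some deterministic input sequence, with values in the support of $\xi_1$ and eventually equal to a positive constant, makes $X_n>0$ for all $n\ge1$.

**Theorem 2.** *Part 4 of Theorem 1 holds, with the same $\theta$, whenever $\mathbb E\xi_1=0$, $\mathbb E\xi_1^2=1$, $\mathbb E|\xi_1|^p<\infty$ for some $p>\max(2,2\theta)$, and (A) holds. Condition (A) is automatic if $\xi_1$ has full support.*

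*In particular, for iterated partial sums of any order, that is $Q=(z-1)^m$, one has $p_N\sim CN^{-\theta}$ for every centred nondegenerate law with $2+\delta$ moments.*

**Proposition 3.** *Condition (D) cannot be omitted. For Gaussian innovations and $Q=(z-1)(z-e^{i\omega})(z-e^{-i\omega})$, one has $\sup_NN^\theta p_N=\infty$ for a residual set of $\omega\in(0,\pi)$.*

In general I do not obtain closed forms for $\theta$ or $\mu$, nor for $\tau$ when there is no root in $[1,\infty)$.

The decomposition into modes, the cone $\{\psi\le0\}$ and the use of multipliers with nonnegative coefficients come from [DDY]. Transferring exit asymptotics from a scaling limit by coupling is the programme of [DW1, DW2], although our argument needs no explicit harmonic function. The balance of large and small deviations in regime (c) is analogous to that for Brownian motion in parabolic domains [L, LS].

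We use standard Gaussian tools: the Cameron–Martin formula, log-concavity, Anderson's inequality, and the theorems of Schilder and Varadhan. We also use the Gaussian correlation inequality (GCI) [R]: $\mathbb P(E\cap E')\ge\mathbb P(E)\mathbb P(E')$ for symmetric convex events of a centred Gaussian vector.

## 2. Preliminaries

Constants $c,C,\delta>0$ may change from line to line. Let $B$ be the backward shift and $q(z)=\prod(1-\lambda z)^{m(\lambda)}$. Then $q(B)X=\xi$, and partial fractions give
$$X=h*\xi,\qquad h_k=\sum_\lambda\lambda^kH_\lambda(k)\quad(k\ge0),$$
where $H_\lambda$ is a polynomial with leading term $c_\lambda k^{m(\lambda)-1}/(m(\lambda)-1)!$. Summation by parts gives
$$\sum_{j\le n}\lambda^jj^k=O(n^k)\qquad(|\lambda|=1,\ \lambda\ne1).\tag{3}$$

The function $\psi$ is sublinear, Lipschitz, and invariant under the rotation $(\sigma y)_\lambda=\lambda y_\lambda$. If $1\in S$ and $e$ is the corresponding unit vector, then $\psi(y+ae)=\psi(y)-a$.

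**Lemma 4.** *Fix $S$.*

*(i) Let $P$ be an $E_S$-valued polynomial of bounded degree with no component at $\lambda=1$, and let $\|P\|$ be its $L^2[0,1]$ norm. For $b\ge b_0$,*
$$\min_{1\le n\le b}\chi_n(P(n/b))\le-c\|P\|.$$

*(ii) There is $\Delta(\ell)\downarrow0$ such that $\max_{n\in I}(-\chi_n(y))\ge\psi(y)-\Delta(\ell)|y|$ for every $y$ and every interval $I$ of $\ell$ integers. If $S$ satisfies (D), one can take $\Delta(\ell)=C\ell^{-\delta}$.*

*(iii) Let $\xi_1$ have mean $0$, variance $1$ and a finite moment of order $p>2$. For any integer $a\ge0$, the process $n^{-1/2}\sum_{a<j\le a+nt}(\lambda^{-j})_{\lambda\in S}\,\xi_j$, $t\in[0,3]$, can be coupled with a standard Brownian motion in $E_S$ so that their uniform distance exceeds $n^{-\delta}$ with probability at most $Cn^{-\delta}$.*

*Proof.* (i) The numbers $\chi_n(P(n/b))$, $n\le b$, are bounded by $C\|P\|$. By (3), their mean is $O(\|P\|/b)$ and their mean square is $\|P\|^2(1+O(1/b))$. Hence their negative parts have mean at least $c\|P\|$.

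(ii) Let $G$ be the compact group generated by $(\lambda)_{\lambda\in S}$. Any $\ell$ consecutive orbit points are a translate of the first $\ell$, so they are $o(1)$-dense in $G$. This gives the first claim.

Assume (D). Take a smooth function $0\le\phi\le1$ on the torus, equal to $1$ on an $\varepsilon$-ball centred in $G$, supported in the doubled ball, and with $\|\phi\|_{C^j}=O(\varepsilon^{-j})$. By a covering argument, its Haar integral over $G$ is at least $c\varepsilon^{|S|}$. Its average over $\ell$ consecutive orbit points differs from that integral by at most
$$\sum_{\lambda^k\ne1}\frac{2|\hat\phi(k)|}{\ell\,|\lambda^k-1|}\le C\ell^{-1}\varepsilon^{-C}.$$
So the doubled ball contains one of these points once $\varepsilon\ge C\ell^{-\delta}$.

(iii) Cut the sum into $J=\lfloor n^\eta\rfloor$ pieces of length $\ell\asymp n/J$. By (3), each normalized piece has covariance $I+O(1/\ell)$. By Lindeberg's replacement method, it is within Prokhorov distance $O(\ell^{-c})$ of a standard Gaussian. Strassen's theorem couples the two processes at the cut points to within $O(J\ell^{-c})$, outside an event of probability $O(J\ell^{-c})$.

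By the Doob and Marcinkiewicz–Zygmund inequalities, the probability that either process oscillates by more than $x$ within some piece is $O(J^{1-p/2}x^{-p})$. Take $\eta$ small, and then $\delta$ small. ∎

By (ii), if $y_b\to y$ uniformly on $[0,1]$ and $y$ is continuous, then
$$\min_{1\le n\le b}\chi_n(y_b(n/b))\to-\max_{[0,1]}\psi(y).\tag{4}$$

## 3. Regime (e)

Here $m=M$ and $1\in\Gamma$. The set $K=\{\psi\le0\}\subsetneq E_\Gamma$ is a closed convex cone with $e$ in its interior.

### 3.1 The limit process

Let $\mathcal P$ be the space of $E_\Gamma$-valued polynomials of degree less than $m$, with the Euclidean norm $|z|$ of the coefficients. Define
$$k_v(x)=\frac{(x-v)^{m-1}}{(m-1)!},\qquad (D_tz)(x)=t^{-H}z(tx),\qquad\mathbf e(x)=x^{m-1}e.$$
Write $z\preceq z'$ if $z'(x)-z(x)\in K$ for all $x\ge1$. Since $e$ is interior to $K$,
$$-C|z|\,\mathbf e\preceq z\preceq C|z|\,\mathbf e.\tag{5}$$

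Let $\mathbf c$ denote coordinatewise multiplication by $(c_\lambda)$. For $z\in\mathcal P$ and $t\ge1$, set
$$y^z(t)=z(t)+\int_1^tk_v(t)\,\mathbf c\,dW(v),\qquad Z^z_t=D_t\Big(z+\int_1^tk_v\,\mathbf c\,dW(v)\Big).$$
Thus $Z_t^z$ is the rescaled Taylor polynomial of $y^z$ at $t$. Put
$$T_tF(z)=\mathbb E\big[F(Z_t^z);\ y^z\in K\text{ on }[1,t]\big],\qquad u_t=T_t1.$$
Brownian scaling gives $T_{st}=T_sT_t$. Each $T_t$ preserves the class of nonnegative $\preceq$-increasing functions.

**Lemma 5.** *The limit (1) exists in $(0,\infty)$. There is an increasing function $\varphi\ge0$ with $\varphi(\mathbf e)>0$ such that, for all $z$,*
$$u_t(z)\le Ct^{-\theta}(1+|z|)^{2\theta}\quad(t\ge1),\qquad \lim_{t\to\infty} t^\theta u_t(z)=\varphi(z).\tag{6}$$

*Proof.* Let $\gamma$ be the law of $\int_0^1k_v\,\mathbf c\,dW(v)$. It is a nondegenerate Gaussian law, invariant for the process without killing. Hence each $T_t$ is a contraction of $L^2(\gamma)$.

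We have $Z_2^z=D_2z+\Xi$, with $\Xi$ a nondegenerate Gaussian. For $z\sim\gamma$, the pair $(z,Z_2^z)$ is therefore nondegenerate. Its density with respect to $\gamma\otimes\gamma$ has squared $L^2$ norm $\prod(1-\rho_i^2)^{-1}<\infty$, where the $\rho_i$ are the canonical correlations. This density dominates the kernel of $T_2$, so $T_2$ is Hilbert–Schmidt. Since $\operatorname{Cov}\Xi\le\operatorname{Cov}\gamma$, Cauchy–Schwarz also gives
$$|T_2F(z)|\le C(z)\|F\|_{L^2(\gamma)},\qquad C(\cdot)\text{ locally bounded}.\tag{7}$$

Let $U=\{z:z(1)\in\operatorname{int}K\}$. Up to null sets, the kernel of $T_2$ vanishes outside $U\times U$. It is strictly positive on $U\times U$. Indeed, given $Z_2^z=z'$, the path $y^z$ is a Gaussian bridge with prescribed derivatives of order less than $m$ at times $1$ and $2$. Its support contains every smooth path with these data, and some such path stays in the open convex set $\operatorname{int}K$.

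We apply Jentzsch's theorem [S, Thm V.6.6] on $L^2(U,\gamma)$. For a compact integral operator with a.e. positive kernel, the spectral radius is a positive simple eigenvalue, with positive left and right eigenfunctions, and all other eigenvalues have smaller modulus.

Write this eigenvalue as $2^{-\theta}$, and let $\varphi$ be the spectral projection of $1$. Killing occurs for starting points outside $\overline U$, so $\int T_2\varphi\,d\gamma<\int\varphi\,d\gamma$. Thus $\theta>0$.

Each $T_t$ commutes with $T_2$, so it multiplies $\varphi$ by a scalar in $[0,1]$. This scalar is multiplicative in $t$, hence equals $t^{-\theta}$. It follows that $t^\theta u_t\to\varphi$ in $L^2(\gamma)$. Integrating against $\gamma$ proves (1).

Choose the version $\varphi=2^\theta T_2\varphi$, which is positive on $U\ni\mathbf e$. By (7), the convergence is locally uniform. In particular, $u_t(z)\le Ct^{-\theta}$ for $|z|\le1$.

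For $R\ge1$, time translation and scaling give $u_t(z)=u_{1+(t-1)/R}(z_R)$, where $z_R(x)=R^{-H}z(1+R(x-1))$. Since $|z_R|\le CR^{-1/2}|z|$, the choice $R=C^2(1+|z|)^2$ gives the bound in (6). ∎

### 3.2 Moments under killing

Assume the hypotheses of Theorem 2. Fix $a\ge0$ and an integer $n_0\ge1$, and put $n_i=2^in_0$. Constants may depend on $a$, but not on $n_0$. Define
$$\Omega_n=\{X_k+a\sqrt{n_0}\,k^{m-1}\ge0\text{ for }1\le k\le n\},$$
$$P_n=a\sqrt{n_0}\,\mathbf e+\sum_{j\le n}k_j\,(c_\lambda\lambda^{-j})_{\lambda\in\Gamma}\,\xi_j,\qquad Z_n=D_nP_n.$$
Then
$$X_k+a\sqrt{n_0}\,k^{m-1}=\chi_k(P_k(k))+R_k,$$
where $R=\rho*\xi$ and $|\rho_j|\le C(1+j)^{m-2}$. Put
$$R_n^*=n^{-H}\max_{n<k\le4n}|R_k|,\qquad A_i=1\vee\max_{0\le j\le i}2^{j\theta}\,\mathbb P(\Omega_{n_j}),\qquad V_i=2^{-i\theta}A_{i-1}.$$

**Lemma 6.** *For $i\ge1$ and $n=n_i$,*
$$\mathbb E\big[(1+|Z_{n/2}|+|Z_n|+n^{1/2-1/p}R_n^*)^p;\ \Omega_{n/2}\big]\le CV_i.$$

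*Proof.* Split the innovations into blocks $I_0=(0,n_0]$ and $I_j=(n_{j-1},n_j]$, $j\le i+2$. We use the bound $\|\sum x_l\xi_l\|_p\le C(\sum |x_l|^2)^{1/2}$.

The contribution of $I_j$ to $Z_n$ or $Z_{n/2}$ has $L^p$ norm at most $C2^{(j-i)/2}$. Its contribution to a single $R_k$, $n<k\le4n$, has norm at most $Cn^{m-1}2^{(j-i)/2}$. Taking the maximum over $k$ costs a factor $Cn^{1/p}$.

These contributions are independent of $\Omega_{n_{\min(j,i)-1}}\supset\Omega_{n/2}$, interpreted as the whole space when $j=0$. That event has probability at most $C2^{-j\theta}A_{i-1}$. The deterministic term has size $O(2^{-i/2})$. By Minkowski's inequality, the $p$-th root of the left side is at most
$$C\sum_{j\le i+2}2^{(j-i)/2}(2^{-j\theta}A_{i-1})^{1/p}\le CV_i^{1/p},$$
because $\theta/p<1/2$. ∎

### 3.3 Comparison across one scale

**Lemma 7.** *There is a sequence $\varepsilon_n\downarrow0$, with $\varepsilon_n=O(n^{-\delta})$ under (D), for which the following holds. Let $i\ge1$, $n=n_i$, $2n\le n'\le4n$ and $t=n'/n$. Let $F$ be measurable and increasing, with $0\le F(z)\le(1+|z|)^{2\theta}$. Then*
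$$-Cn^{-\delta}V_i\le\mathbb E[F(Z_{n'});\Omega_{n'}]-\mathbb E[T_tF(Z_n);\Omega_n]\le C\varepsilon_nV_i.$$

*Proof.* The function $\bar F=T_tF$ is increasing and at most $C(1+|z|)^{2\theta}$.

By Lemma 6 and the independence of later innovations, the $p/(2\theta)$-th power of each integrand below has integral at most $CV_i$ over $\Omega_{n/2}$. By Hölder's inequality, discarding a subset of $\Omega_{n/2}$ of probability $xV_i$ therefore costs at most $Cx^{1-2\theta/p}V_i$. We use this for every exceptional event.

*Step 1: small shifts.* We claim that, for bounded $\varepsilon>0$,
$$\mathbb E[\bar F(Z_n+\varepsilon\mathbf e)-\bar F(Z_n-\varepsilon\mathbf e);\Omega_n]\le C(\varepsilon+n^{-\delta})V_i.\tag{8}$$
The integrand is nonnegative, so we may enlarge $\Omega_n$ to $\Omega_{n/2}$. By Lemma 4(iii), $Z_n-D_2Z_{n/2}$ can be coupled with $\Xi$, independently of the first $n/2$ innovations, to within $Cn^{-\delta}$ outside probability $Cn^{-\delta}$.

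By (5), it remains to bound
$$\mathbb E[\bar F(x+\Xi+\varepsilon'\mathbf e)-\bar F(x+\Xi-\varepsilon'\mathbf e)]$$
for fixed $x=D_2Z_{n/2}$ and $\varepsilon'=\varepsilon+Cn^{-\delta}$. Moving the shifts onto the Gaussian density of $\Xi$ bounds this by $C\varepsilon'(1+|x|)^{2\theta}$. Lemma 6 now gives (8).

*Step 2: the lower bound.* Use Lemma 4(iii) to couple the innovations in $(n,4n]$ with the increments of $W$ on $[1,4]$, independently of the past. Write $y=y^{Z_n}$. By integration by parts and Lemma 6, outside a subset of $\Omega_n$ of probability $Cn^{-\delta}V_i$,
$$\max_{n<k\le n'}\big|n^{-H}(X_k+a\sqrt{n_0}\,k^{m-1})-\chi_k(y(k/n))\big|+|Z_{n'}-Z_t^{Z_n}|\le Cn^{-\delta}.\tag{9}$$

Take $\varepsilon=C'n^{-\delta}$ with $C'$ large. Suppose $\Omega_n$ and (9) hold, and $y-\varepsilon\mathbf e$ stays in $K$ on $[1,t]$. Then $\Omega_{n'}$ holds, and $Z_{n'}\succeq Z_t^{Z_n-\varepsilon\mathbf e}$ by (5). Hence
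$$\mathbb E[F(Z_{n'});\Omega_{n'}]\ge\mathbb E[\bar F(Z_n-\varepsilon\mathbf e);\Omega_n]-Cn^{-\delta}V_i.$$
Now apply (8).

*Step 3: the upper bound.* Put $\ell=\lceil\sqrt n\rceil$ and $\eta_n=n^{-1/8}+\Delta(\ell)$. By Lemma 6, the $C^{1/4}[1,4]$ norm of $y$ is at most $\eta_n^{-1/2}$, outside a subset of $\Omega_n$ of probability $C\eta_n^{p/2}V_i$.

Suppose this bound, (9) and $\Omega_{n'}$ all hold. Given $x\in[1,t]$, apply Lemma 4(ii) to $\ell$ consecutive integers of $(n,n']$ within distance $\ell$ of $nx$. This gives
$$\psi(y(x))\le C(n^{-\delta}+\eta_n^{1/2}).$$
Thus, with $\varepsilon=C'(n^{-\delta}+\eta_n^{1/2})$, the path $y+\varepsilon\mathbf e$ stays in $K$ on $[1,t]$, and $Z_{n'}\preceq Z_t^{Z_n+\varepsilon\mathbf e}$.

Up to the discarded events, $\mathbb E[F(Z_{n'});\Omega_{n'}]$ is therefore at most $\mathbb E[\bar F(Z_n+\varepsilon\mathbf e);\Omega_n]$. By (8), the lemma holds with $\varepsilon_n=\eta_n^c$ for a small $c>0$. ∎

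### 3.4 Proof of Theorem 2

Given $N\ge4n_0$, choose $I\ge1$ with $2n_I\le N<4n_I$. Put
$$f_i=\mathbb E[u_{N/n_i}(Z_{n_i});\Omega_{n_i}]\quad(1\le i\le I),\qquad f_{I+1}=\mathbb P(\Omega_N).$$
For $i<I$, apply Lemma 7 with $n'=2n_i$ and $F=c(N/n_i)^\theta u_{N/n_{i+1}}$, which is allowed by (6). For $i=I$, apply it with $n'=N$ and $F=1$. Summing gives, for $1\le j\le I$,
$$-C\sum_{i=j}^In_i^{-\delta}A_{i-1}\le\Big(\frac N{n_0}\Big)^\theta\big(\mathbb P(\Omega_N)-f_j\big)\le C\sum_{i=j}^I\varepsilon_{2^i}A_{i-1}.\tag{10}$$
By (6) and dominated convergence,
$$(N/n_0)^\theta f_1\le C,\qquad\lim_{N\to\infty}(N/n_0)^\theta f_j=2^{j\theta}\,\mathbb E[\varphi(Z_{n_j});\Omega_{n_j}].\tag{11}$$

**Upper bound.** Taking $j=1$ and $N=n_{I+1}$ in (10) gives $A_{I+1}\le C+C\sum_{i\le I}\varepsilon_{2^i}A_i$. By Gronwall's inequality,
$$A_I\le C\exp\Big(C\sum_{i\le I}\varepsilon_{2^i}\Big)=e^{o(I)},\tag{12}$$
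uniformly in $n_0$. With $a=0$ and $n_0=1$, this proves $p_N\le N^{-\theta+o(1)}$.

**Convergence under (D).** Now $\sum\varepsilon_{2^i}<\infty$, so $(A_i)$ is bounded. Both sums in (10) tend to $0$ as $j\to\infty$, uniformly in $N$. By (11), $N^\theta p_N$ converges to a finite limit.

**Lower bound.** Summation by parts and Doob's inequality show that $n^{-1/2}\max_{k\le n}k^{1-m}|X_k|$ is tight. So we can fix $a$ such that, for every $n_0$,
$$\mathbb P(\Omega_{n_1},\ Z_{n_1}\succeq\mathbf e)\ge\tfrac12.$$
Then (10)–(12) give
$$\liminf_N\,(N/n_0)^\theta\,\mathbb P(\Omega_N)\ge\tfrac12\varphi(\mathbf e)-Cn_0^{-\delta}.$$
This is positive for large $n_0$. Hence, for some constant $A$,
$$\mathbb P(X_k+Ak^{m-1}\ge0\text{ for }k\le N)\ge cN^{-\theta}.\tag{13}$$

Feed the recursion the first $n$ inputs from (A), followed by zeros. By (3) and $c_1>0$, the output at time $n+k$ is at least $(cn-C)(n+k)^{m-1}$, for all $k\ge1$. Fix $n$ with $cn-C>A+1$.

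With positive probability, $\xi_1,\dots,\xi_n$ are so close to these inputs that $X_1,\dots,X_n>0$ and their contribution to $X_{n+k}$ is at least $Ak^{m-1}$ for every $k$. Independence and (13) give $p_N\ge cN^{-\theta}$.

**The remaining assertions.** The response to the constant input $1$ is $h_0+\dots+h_{n-1}$, which tends to $\infty$. Put $x_n=\max(1,h_0+\dots+h_{n-1})$ for $n\ge1$. Its input $q(B)x$ is eventually $1$, so full support implies (A).

For $Q=(z-1)^m$, all $h_k$ are positive, so any positive constant input verifies (A). Also, $y^{\mathbf e}$ stays positive if its $(m-1)$-st derivative does, and that derivative is a Brownian motion. Hence $\theta\le\frac12$, and any $p>2$ suffices.

This proves Theorem 2 and part 4 of Theorem 1. ∎

### 3.5 Proof of Proposition 3

Here $m=1$, so $\theta$ is the exit exponent of Brownian motion in the cone $\mathbf c^{-1}K\subset\mathbb R^3$. By [BS],
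$$\theta=\tfrac12\Big(\sqrt{\Lambda+\tfrac14}-\tfrac12\Big),$$
where $\Lambda$ is the first Dirichlet eigenvalue of the spherical section of the cone. (The formula in [DDY, §7.2] omits the last term. For $Q=z^3-1$ the process consists of three independent walks, and indeed $\Lambda=12$ gives $\theta=3/2$.)

Let $\lambda=e^{i\omega}$, and let $\theta^\circ(\omega)$ be the exponent of the circular cone $\{c_1y_1\ge2|c_\lambda y_\lambda|\}$. It is continuous in $\omega$, and it equals $\theta$ when $\omega/\pi$ is irrational.

When $\omega/\pi$ is rational, $\mathbf c^{-1}K$ is a strictly larger polyhedral cone. Then $\theta<\theta^\circ$, so $N^{\theta^\circ}p_N\to\infty$. Each $p_N$ is continuous in $\omega$. The sets $\{\omega:\sup_NN^{\theta^\circ(\omega)}p_N>k\}$ are therefore open and dense. Intersect them over $k$ and remove the rational multiples of $\pi$. ∎

## 4. Regime (c)

From now on the innovations are standard Gaussian. In this section $S$ is the set of all roots on the unit circle, and we regard $E_\Gamma$ as a subspace of $E_S$. Split
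$$h=h^{1}+h^{\rm osc}+h^{\rm st}$$
according to the root $1$, the other roots in $S$, and the roots inside the disc. Put
$$\ell=N^{1-\alpha},\qquad f=\ell^H=N^{m-1/2+\alpha/2},\qquad\Psi(a)=\mathbb P\Big(\max_{[0,1]}\psi(Y)\le a\Big).$$
Let $I(g)$ be the first term in the definition of $\kappa$, with $I(g)=\infty$ for inadmissible $g$.

### 4.1 Symmetrization

The function $\psi$ need not be even, so Anderson's inequality does not apply to it. The following substitute also shows that oscillatory modes of lower multiplicity cannot help the process survive.

**Lemma 8.** *Let $\Xi$ be a continuous centred Gaussian process in $E_S$, on a compact interval, with $\sigma$-invariant law. Let $w$ be a continuous deterministic path with no component at $\lambda=1$. Then*
$$\mathbb P(\max\psi(\Xi+w)\le a)\le\mathbb P(\max\psi(\Xi)\le a).$$

*Proof.* The left side is a log-concave, upper semicontinuous, $\sigma$-invariant function of $w$. Its value at $w$ is thus at most its value at $n^{-1}\sum_{k<n}\sigma^kw$. These averages tend to $0$ uniformly. ∎

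After any fixed time, $Y$ is an independent copy of itself plus a polynomial determined by the past. By Lemma 8, the probability in (2) is therefore submultiplicative in $T$. So $\mu$ exists and is positive.

It is finite by the small ball estimate for $(M-1)$-fold integrated Brownian motion [CL]: the probability of staying in $[-a,a]$ on $[0,1]$ is at least $\exp(-Ca^{-1/H})$ for small $a$. By scaling,
$$-\log\Psi(a)\sim\mu a^{-1/H}\qquad(a\downarrow0).\tag{14}$$

Since $m<H$, the choice $g=t^m$ shows $\kappa<\infty$. Since $\|g\|_\infty\le\|g^{(m)}\|_2$, we have $\kappa>0$.

### 4.2 Block estimates

Divide time into consecutive blocks of length $b$. For an input $x$ on the first block, put
$$w^x_\lambda(t)=b^{-1/2}\sum_{j\le bt}\lambda^{-j}x_j,\qquad\lambda\in S.$$
Let $\mathcal J$ be the integration map defining $Y=\mathcal JW$, with coordinates outside $\Gamma$ set to zero. Since $M\ge2$, it maps bounded paths to continuous paths and is continuous in the uniform norm. Summation by parts gives, for $n\le b$,
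$$b^{-H}(h^{\rm osc}*x)_n=\chi_n(\mathcal Jw^x(n/b))+O(\|w^x\|_\infty/b).\tag{15}$$
The same holds with $h^1+h^{\rm osc}$ in place of $h^{\rm osc}$, because $m<M$.

Let $\bar\xi_j$ be the mean of $\xi$ over the block containing $j$. Define
$$\pi_b(a)=\sup_P\ \mathbb P\Big(b^{-H}\big(h^{\rm osc}*(\xi-\bar\xi)\big)_n+\chi_n(P(n/b))\ge-a\text{ for }1\le n\le b\Big).$$
The supremum is over $E_S$-valued polynomials of degree less than $M$ with no component at $1$.

**Lemma 9.** *For every $a$, $\ \limsup_{b\to\infty}\pi_b(a)\le\Psi(a)$.*

*Proof.* By (3) and Lemma 4(iii), $w^{\xi-\bar\xi}$ is tight, and its coordinates $\lambda\ne1$ converge in law to those of $W$. Take near-maximizers $P_b$ and pass to a subsequence.

If $\|P_b\|\to\infty$, the probability tends to $0$ by Lemma 4(i) and (15). If $P_b\to P$, then (4) and (15) bound its limit superior by $\mathbb P(\max\psi(Y+P)\le a)$. Apply Lemma 8. ∎

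Let $\Pi$ act on each block as the orthogonal projection onto the real vectors
$$x_j=b^{-1/2}\sum_{\lambda\in S}\lambda^jP_\lambda(j/b),\qquad\deg P_\lambda<m(\lambda).$$
Put
$$U'=(h^1+h^{\rm osc})*\Pi\xi,\qquad U''=(h^1+h^{\rm osc})*(\xi-\Pi\xi).$$
An input orthogonal to these vectors produces no output through $h^1+h^{\rm osc}$ after its block ends. So the restrictions of $U''$ to the blocks are i.i.d., and independent of $\Pi\xi$.

**Lemma 10.**

*(i) For $a'<a$, $\ \liminf_b\mathbb P(\min_{n\le b}U''_n\ge-ab^H)\ge\Psi(a')$.*

*(ii) For $b\ge b_0$, $k\ge1$ and $0<\eta\le\frac12$, $\ \mathbb P(\max_{n\le kb}|U'_n|\le\eta b^H)\ge\eta^{Ck}$.*

*(iii) For $A\ge A_*$ and $n\ge1$, $\ \mathbb P(\max_{j\le n}|X_j|\le A)\ge\exp(-C-CnA^{-1/H})$.*

*Proof.* (i) Let $P^{(b)}$ be the polynomials representing $\Pi\xi$. By (3),
$$w^{\Pi\xi}_\lambda(t)=\int_0^tP^{(b)}_\lambda+O(\|P^{(b)}\|/b).$$
The normal equations say that $dw_\lambda^{\Pi\xi}$ and $dw_\lambda^\xi$ have the same moments of order less than $m(\lambda)$. Hence $(w^{\Pi\xi},w^{\xi-\Pi\xi})$ converges in law to a decomposition $W=W'+W''$, where $dW'_\lambda$ is the projection of $dW_\lambda$ onto polynomials of degree less than $m(\lambda)$.

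The two parts are independent, and each has $\sigma$-invariant law. Conditioning on $W'$ and using Lemma 8 gives $\Psi(a')\le\mathbb P(\max\psi(\mathcal JW'')\le a')$. Now use (4) and (15).

(ii) Consider the vector
$$s_i=\Big(b^{-1/2}\sum_{j\le ib}\lambda^{ib-j}\,(i-j/b)^l\,\xi_j\Big)_{\lambda\in S,\ l<m(\lambda)}.$$
By the binomial theorem, $s_i=\mathsf A_bs_{i-1}+\zeta_i$ with $\|\mathsf A_b\|\le C$. The $\zeta_i$ are i.i.d. centred Gaussians. By (3), their covariance converges to a positive definite matrix as $b\to\infty$. In particular, the norm of $\Pi\xi$ on block $i$ is at most $C|\zeta_i|$.

It follows that $|U'_n|\le Cb^H(|s_{i-1}|+|\zeta_i|)$ on block $i$. Given $|s_{i-1}|\le\rho\le1$, the probability that $|s_i|\le\rho$ is at least $c\rho^L$. Take $\rho=\eta/C'$ with $C'$ large, and multiply over the blocks.

(iii) By the proof of (i), $b^{-H}\max_{n\le b}|U''_n|$ is tight. Take $b=\lfloor cA^{1/H}\rfloor$ with $c$ small. Independence and (ii) give $\max_{j\le n}|U'_j+U''_j|\le A/2$ with probability at least $e^{-C\lceil n/b\rceil}$.

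The process $h^{\rm st}*\xi$ has bounded variance. By the GCI, it stays in $[-A/2,A/2]$ up to time $n$ with probability at least $(1-2e^{-cA^2})^n$. One more use of the GCI finishes the proof. ∎

### 4.3 Upper bound on $p_N$

Fix $\varepsilon>0$ and a large $T$. Let $b=\lfloor T\ell\rfloor$, use the first $\lfloor N/b\rfloor$ blocks, and put $t_i=(i-1)b/N$.

There is a constant $d$ such that $\sum_{j<n}h_j^{\rm osc}-d$ is a linear combination of the sequences $\lambda^nn^l$, with $\lambda\in S\setminus\{1\}$ and $l<M$. Put $O=h^{\rm osc}*\xi-d\bar\xi$. Given all block means and all earlier blocks, the restriction of $O$ to block $i$ has the form appearing in $\pi_b$. So, for any $\bar\xi$-measurable levels $\lambda_i\in\mathbb R$,
$$\mathbb P(O\ge-\lambda_ib^H\text{ on block }i\text{ for all }i\mid\bar\xi)\le\prod_i\pi_b(\lambda_i).\tag{16}$$

Realize $\xi_j=\sqrt N\,(W^0(j/N)-W^0((j-1)/N))$ for a real Brownian motion $W^0$. Set
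$$g_N(t)=c_1N^{-\alpha/2}\int_0^t\frac{(t-v)^{m-1}}{(m-1)!}\,dW^0(v),\qquad y_i=\mathbb E[g_N(t_i)\mid\bar\xi].$$
We have $X-O=h^1*\xi+d\bar\xi+h^{\rm st}*\xi$, and the last two terms have bounded variance. Comparing kernels shows that, for $n$ in block $i$, both $f^{-1}(X_n-O_n)-y_i$ and $g_N(t_i)-y_i$ have variance $O(N^{-\alpha}b/N)=O(N^{-2\alpha})$.

A union bound and the Brownian modulus of continuity now give the following. Outside an event of probability at most $CNe^{-cN^{2\alpha}}$, for every $i$,
$$|f^{-1}(X-O)-y_i|\le\varepsilon\text{ on block }i,\qquad|g_N-y_i|\le\varepsilon\text{ on }[t_i,t_{i+1}].\tag{17}$$

Let $\Phi_\varepsilon(y)=\mu\,[(y_++4\varepsilon)^{-1/H}-\varepsilon]_+$. We claim that, for $T$ large and then $N$ large,
$$\pi_b\big((y+\varepsilon)f/b^H\big)\le e^{-T\Phi_\varepsilon(y-\varepsilon)}\qquad\text{for all }y\in\mathbb R.\tag{18}$$
Let $y'$ be the least positive multiple of $\varepsilon$ with $y'\ge y+2\varepsilon$. Then $y'\le(y-\varepsilon)_++4\varepsilon$. If $y'>\varepsilon^{-H}$, the right side of (18) is $1$. Otherwise $y'$ lies in a finite set. Since $f/b^H\to T^{-H}$, Lemma 9 and (14) bound the left side by
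$$2\Psi(y'T^{-H})\le\exp\big(-T\mu(y'^{-1/H}-\varepsilon)\big).$$
This proves (18).

Persistence and (17) force $O\ge-(y_i+\varepsilon)f$ on block $i$. Since $\Phi_\varepsilon$ is bounded and nonincreasing, (16)–(18) give
$$p_N\le C\,\mathbb E\exp\Big(-N^\alpha\int_0^1\Phi_\varepsilon(g_N)\Big)+CNe^{-cN^{2\alpha}}.$$
By Schilder's theorem, $g_N$ satisfies a large deviation principle in $C[0,1]$ with speed $N^\alpha$ and good rate function $I$. Varadhan's lemma yields
$$\limsup N^{-\alpha}\log p_N\le-\inf_g\Big\{I(g)+\int_0^1\Phi_\varepsilon(g)\Big\}.$$
As $\varepsilon\downarrow0$, $\Phi_\varepsilon(y)$ increases to $\mu y_+^{-1/H}$. By compactness of $\{I\le\kappa\}$, lower semicontinuity and monotone convergence, the infimum increases to $\kappa$.

### 4.4 Lower bound on $p_N$

Replacing $g^{(m)}$ by $|g^{(m)}|+\eta$ increases $g$, and increases $\|g^{(m)}\|_2$ by at most $\eta$. We can then mollify $g^{(m)}$, using dominated convergence and $m<H$ for the second term of $\kappa$. So it suffices to treat a smooth admissible $g$ with $g^{(m)}\ge c>0$, extended to $[0,2]$. Such a $g$ is increasing and satisfies $g(t)\ge ct^m$.

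Fix small $\varepsilon,\delta>0$ and a large $T$. Put $b=\lfloor T\ell\rfloor$, $N'=b\lceil N/b\rceil$ and $N_0=b\lceil\delta N/b\rceil$. Define
$$x_n=A_*+fg(n/N)\quad(1\le n\le N'),\qquad x_n=0\quad(n\le0),\qquad u=q(B)x.$$
We have $q(z)=(1-z)^m\tilde q(z)$ with $\tilde q(1)=1/c_1$. Hence $u_n=O(1)$ for $n\le L$, and
$$u_n=N^{(\alpha-1)/2}\big(c_1^{-1}g^{(m)}(n/N)+O(1/N)\big)\qquad(L<n\le N').$$
Thus $\frac12|u|^2=N^\alpha(I(g)+o(1))$. Since the range of $\Pi$ contains the block-constant vectors, $|u-\Pi u|=O(1)$. The Cameron–Martin formula gives
$$p_N\ge e^{-|u|^2/2}\,\mathbb E\big[e^{-\langle u,\xi\rangle};\ X+x\ge0\text{ on }[1,N']\big].\tag{19}$$

Consider the events
$$\begin{aligned}
E_1&=\{|X_n|\le x_n\text{ for }n\le N_0\},\\
E_2&=\{|U'_n|\le\varepsilon fg(\delta)\text{ for }n\le N'\},\\
E_3&=\{|\langle\Pi u,\xi\rangle|\le|u|\},\\
E_4&=\{U''\ge-(1-2\varepsilon)fg(t_i)\text{ on each block }i\text{ in }(N_0,N']\}.
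\end{aligned}$$
The first three are symmetric and convex, and are jointly independent of $E_4$. By the GCI, $\mathbb P(\bigcap E_j)\ge\prod\mathbb P(E_j)$. Clearly $\mathbb P(E_3)\ge\frac12$.

Apply Lemma 10(iii) on dyadic scales and combine the scales by the GCI. This gives
$$-\log\mathbb P(E_1)\le C\sum_{2^j\le N_0}\big(1+N^\alpha(2^j/N)^{1-m/H}\big)\le C\log N+C\delta^{1-m/H}N^\alpha.$$
Lemma 10(ii) gives
$$-\log\mathbb P(E_2)\le CN^\alpha\,T^{-1}\log\frac{T^H}{\varepsilon g(\delta)}.$$

For $E_4$, use Lemma 10(i) on a fine finite grid of levels, together with monotonicity. For large $N$, block $i$ satisfies its constraint with probability at least $\frac12\Psi((1-3\varepsilon)g(t_i)T^{-H})$. By (14), for large $T$,
$$-\log\mathbb P(E_4)\le N^\alpha\Big(\mu(1-4\varepsilon)^{-1/H}\int_\delta^1g^{-1/H}+o(1)\Big).$$

Outside an event of probability $CNe^{-cN^{2\alpha}}$, we also have
$$\max_{n\le N'}|(h^{\rm st}*\xi)_n|\le\varepsilon fg(\delta),\qquad\langle u-\Pi u,\xi\rangle\le\varepsilon N^\alpha.$$
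This exceptional probability is negligible compared with $\prod\mathbb P(E_j)\ge e^{-CN^\alpha}$. On the rest of $\bigcap E_j$, we have $X+x\ge0$ on $[1,N']$ and $\langle u,\xi\rangle\le|u|+\varepsilon N^\alpha$.

Insert these bounds in (19). Let $N\to\infty$, then $T\to\infty$, then $\varepsilon,\delta\to0$. We obtain
$$\liminf N^{-\alpha}\log p_N\ge-I(g)-\mu\int_0^1g^{-1/H}.$$
Optimizing over $g$ proves part 3 of Theorem 1. ∎

## 5. Regimes (a) and (d)

Let $S=\{\lambda/r:Q(\lambda)=0,\ |\lambda|=r\}$. For $\omega\in S$, define the random polynomial
$$G_\omega(x)=\sum_{j\ge1}(r\omega)^{-j}H_{r\omega}(x-j)\,\xi_j=\sum_{k<m(r\omega)}G_{\omega,k}\,x^k.$$
Then $r^{-n}X_n=\chi_n(G(n))+\epsilon_n$, where $\operatorname{Var}\epsilon_n$ decays exponentially. The sequences $\lambda^{-j}j^l$ are linearly independent. Hence $(G_{\omega,k})$ is a nondegenerate Gaussian vector in the real space of conjugation-symmetric arrays.

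Let $G^+=(G_{\omega,k})_{k\ge m}$, with density $\phi$. It involves only $\omega\ne1$. In regime (a) it is empty, and the integrals below are over a single point.

Let $\xi^\circ=\xi-\mathbb E[\xi\mid G^+]$, which is independent of $G^+$. Let $X^\circ$ and $G^\circ$ be built from $\xi^\circ$. Put $V_n=r^{-n}n^{1-m}X_n^\circ$ and $v=(G^\circ_{\omega,m-1})_\omega$, with missing coefficients read as zero. Then $V_n-\chi_n(v)\to0$ almost surely, and $V=\sup_n|V_n|$ has all moments.

Condition on $G_{\omega,k}=N^{-(k-m+1)}x_{\omega,k}$ for $k\ge m$, and call this point $y_N(x)$. The map $x\mapsto y_N(x)$ has Jacobian $N^{-\beta}$. With $P^x_\omega(t)=\sum_{k\ge m}x_{\omega,k}t^{k-m+1}$, Gaussian regression gives
$$N^\beta p_N=\int\phi(y_N(x))\ \mathbb P\Big(V_n+\chi_n(P^x(n/N))+O(|x|/N)\ge0\text{ for }n\le N\Big)\,dx.\tag{20}$$
The error term is deterministic and uniform in $n$.

By Lemma 4(i), for large $N$ the event in (20) forces $|x|\le CV$. The integrand is therefore dominated by the integrable function $C\,\mathbb P(V\ge|x|/C)$.

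For fixed $x$, (4) and $P^x(0)=0$ give, almost surely,
$$\min_{n\le N}\big(V_n+\chi_n(P^x(n/N))\big)\to\Theta(x):=\min\Big\{\inf_nV_n,\ -\max_{[0,1]}\psi(v+P^x)\Big\}.$$

The sequence $r^nn^{m-1}$, $n\ge1$, is the response to a finitely supported input $u$, because $r$ is a root of multiplicity $m$. This input has $G^+=0$. Hence $\xi^\circ=\zeta u+\xi'$, where $\zeta$ is a nondegenerate real Gaussian independent of $\xi'$.

Adding $\zeta u$ to the input adds $\zeta$ to every $V_n$ and $\zeta e$ to $v$. Thus $\Theta(x)$ equals $\zeta$ plus an independent finite random variable. It has no atoms, and $\mathbb P(\Theta(x)>0)>0$. Dominated convergence in (20) gives
$$N^\beta p_N\to\phi(0)\int\mathbb P(\Theta(x)>0)\,dx\in(0,\infty).$$
This proves part 1 of Theorem 1. ∎

## 6. Regime (b)

Let $s$ be the largest positive root, with $s=0$ if there is none. Write $q=q_+q_0$, where $q_+$ collects the factors with $\lambda>0$. Then $q_0>0$ on $[0,\infty)$. By the Poincaré–Pólya theorem, $(1+z)^kq_0(z)$ has nonnegative coefficients for some $k$. Its constant term is $1$. On the persistence event, therefore,
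$$0\le X_n\le V_n:=\big((1+B)^kq_+(B)^{-1}\xi\big)_n\qquad(n\le N).\tag{21}$$

### The case $s<1$

For $R\ge1$ and $n\ge L$, let $\pi_n(R)$ be the probability that $X_1,\dots,X_n\ge0$ and that the first $L$ and last $L$ of these values are at most $R$. Keeping each value in $[0,1]$ shows $\pi_n(R)\ge c^n$.

Replacing the zero initial state by one in $[0,R]^L$ changes only the first $L$ factors of the joint density. It therefore changes $\pi_n(R)$ by a factor between two positive constants depending on $R$. Consequently
$$\pi_{n+n'}(R)\ge c_R\,\pi_n(R)\pi_{n'}(R),\qquad\pi_{n+2L}(1)\ge c_R\,\pi_n(R).$$
By Fekete's lemma, $\tau=\lim-n^{-1}\log\pi_n(R)$ exists, is finite, and does not depend on $R$. In particular, $p_N\ge e^{-\tau N+o(N)}$.

Since $s<1$, the filter in (21) is summable. So persistence implies $\sum_{n\le N}X_n^2\le C\sum_{n\le N}\xi_n^2$. Choose $A$ with $\mathbb P(\sum_{n\le N}\xi_n^2>AN)\le e^{-(\tau+1)N}$.

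Off that event, each of $[1,\varepsilon N]$ and $[(1-\varepsilon)N,N]$ contains $2L$ consecutive times at which $X\le R$, for some $R=R(\varepsilon)$. Summing over their locations and using the Markov property gives
$$p_N\le e^{-(\tau+1)N}+C_RN^2\max_{(1-2\varepsilon)N\le n\le N}\pi_n(R).$$
Hence $-N^{-1}\log p_N\to\tau$.

To see that $\tau>0$, note that persistence implies $\sum_{n\le N}|\xi_n|\le C\sum_{n\le N}X_n\le C\sum_{n\le N}V_n$. The last sum is a centred Gaussian of variance $O(N)$. The first exceeds $cN$ except with exponentially small probability.

### The case $s\ge1$

Put $\tau=\sum_{|\lambda|>s}m(\lambda)\log(|\lambda|/s)$. It is positive because $s<r$.

**Upper bound on $p_N$.** Outside an event of probability $2Ne^{-N^2/2}$, we have $|\xi_n|\le N$ for all $n\le N$. Then (21) gives $|X_n|\le N^Cs^N$ for $n\le N$.

Factor $q=q_>q_\le$, where $q_>$ collects the factors with $|\lambda|>s$ and has degree $D$. The process $X'=q_\le(B)X$ solves $q_>(B)X'=\xi$. Let $\mathsf A$ be its companion matrix. The vector of its last $D$ values is $\mathsf A^{N-D}(X'_D,\dots,X'_1)$ plus an independent vector. So its density is at most $|\det\mathsf A|^{-(N-D)}$. Therefore
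$$p_N\le2Ne^{-N^2/2}+(CN^Cs^N)^D\,|\det\mathsf A|^{-(N-D)}=e^{-\tau N+O(\log N)}.$$

**Lower bound on $p_N$.** For fixed $A$, the sequence $As^n$, $n\ge1$, is the response to a finitely supported input. The Cameron–Martin formula and symmetry give
$$p_N\ge c_A\,\mathbb P(|s^{-n}X_n|\le A\text{ for }n\le N).$$
The process $s^{-n}X_n$ is autoregressive with polynomial $q^\flat(z)=q(z/s)$ and innovation variances at most $1$. By Anderson's inequality, we may replace it by the process $X^\flat$ with the same polynomial and unit variances.

For $|z|=1$ and $0<\rho<1$,
$$|1-\lambda z|=|\lambda|\,|1-z/\bar\lambda|\quad(|\lambda|>1),\qquad|1-\lambda z|\le\rho^{-1/2}|1-\rho\lambda z|\quad(|\lambda|=1).$$
Hence, given $\varepsilon>0$ and $J=e^{\tau+\varepsilon}$, there is a real polynomial $\hat q$ with $\hat q(0)=1$, no zeros in the closed unit disc, and $|q^\flat|\le J|\hat q|$ on the circle. For $x\in[-A,A]^N$, extended by zero, Parseval's identity gives
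$$\sum_{n\le N}(q^\flat(B)x)_n^2\le J^2\sum_{n\le N}(\hat q(B)x)_n^2+CA^2.$$
Let $\hat X=\hat q(B)^{-1}\xi$. Comparing Gaussian densities and rescaling by $J$ gives
$$\mathbb P\big(\max_{n\le N}|X_n^\flat|\le A\big)\ge e^{-CA^2}J^{-N}\,\mathbb P\big(\max_{n\le N}|\hat X_n|\le JA\big).$$
The variances of $\hat X_n$ are bounded. By the GCI, the last probability is at least $e^{-\varepsilon N}$ when $A$ is large. Thus $p_N\ge c\,e^{-(\tau+2\varepsilon)N}$.

This proves part 2 and completes the proof of Theorem 1. ∎
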